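\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation*}{Notation}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Rational Mori fiber spaces as completions of the affine $3$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14R10; 14E30; 14E08; 14J30}
\keywords{affine space, completions, del Pezzo fibrations, conic bundles.}

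\begin{abstract}
We prove that every Gorenstein del Pezzo fibration of degree at least $6$ over the complex projective line, in particular every smooth one, contains $\A^3$ as a Zariski open subset. We also prove that a threefold conic bundle, or a del Pezzo fibration of degree at least $5$, is square birational to a Mori fiber space containing $\A^3$ if and only if its total space is rational.
\end{abstract}

\maketitle

\section*{Introduction}

For smooth Fano threefolds of Picard rank one, containing $\A^3$ is a much stronger condition than being rational: by the classification completed in \cite{Fur93}, it holds only for $\PP^3$, the quadric, the quintic del Pezzo threefold and special threefolds of genus $12$. Dubouloz, Kishimoto and Nagaoka \cite{DKN24} raised the corresponding question for the other outputs of the Minimal Model Program: which del Pezzo fibrations and which conic bundles contain $\A^3$? Building on \cite{DK17,DK18,DKP22}, they showed that every del Pezzo surface, except the blow-ups of $\PP^2$ in one or two points, is a closed fiber of some del Pezzo fibration containing $\A^3$. Their completions come from special pencils and special Sarkisov links. Like Prokhorov's example of degree $6$ \cite{Pro16} and the quadric fibrations studied by Nagaoka \cite{Nag20}, they have a fiber in their boundary. An arbitrary del Pezzo fibration of degree at least $5$ over $\PP^1$ is rational and contains an $\A^1$-cylinder, but in degrees $5$ and $6$ its generic fiber never contains an affine plane \cite{DK18}.

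Our first result is that from degree $6$ on, no special choice of the fibration is needed.

\begin{thmA}
Let $\pi:X\to\PP^1$ be a del Pezzo fibration of degree $d\geq6$ whose total space is Gorenstein, for instance smooth. Then $X$ is a completion of $\A^3$.
\end{thmA}

These threefolds form infinitely many deformation families, and no hypothesis is made on the singular fibers. The Gorenstein condition cannot be dropped (Remark \ref{rem:index}).

Two Mori fiber spaces are \emph{square birational} if there is a birational map between them which induces a birational map of the bases and an isomorphism of the generic fibers. Our second result determines which generic fibers occur in completions of $\A^3$, for all conic bundles and in all degrees $d\geq5$.

\begin{thmB}
Let $\pi:X\to S$ be a threefold Mori fiber space which is either a conic bundle or a del Pezzo fibration of degree $d\geq5$. Then $\pi$ is square birational to a Mori fiber space whose total space is a completion of $\A^3$ if and only if $X$ is rational. This model can be taken to be a standard conic bundle in the first case and Gorenstein in the second.
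\end{thmB}

In particular, every del Pezzo surface over $\CC(t)$ of Picard rank one and degree at least $5$ is the generic fiber of a del Pezzo fibration containing $\A^3$. For conic bundles we construct the completions for the two classical kinds of rational conic bundles. That there are no others follows from the recent proof of Shokurov's conjecture by Cavenaghi, Katzarkov, Pomerleano and Zhang \cite{CKPZ26}, which is used nowhere else. We do not know whether Theorem A holds for $d=5$, nor whether Theorem B holds for $d\leq4$.

In degrees $5$, $6$ and $8$, the affine spaces we construct surject onto $\PP^1$. One fiber is $\A^2$ and all the others are $(\A^1\setminus\{0\})\times\A^1$. For complements of hyperplane subbundles in projective bundles over $\PP^1$, such affine spaces were characterized by van Dobben de Bruyn \cite{vDdB26}. We recognize them with Sathaye's theorem, as in \cite[Section 3]{DKN24}. The difficulty is to satisfy two conditions together: the two boundary divisors must cut out the same set on one fiber, and their classes must form a basis of the Picard group. We meet the first by a local construction at one fiber. For the second, we use the Sarkisov link centered at a section, studied in degree $6$ by Fukuoka \cite{Fuk18}, to find in $X$ a sequence of hypersurfaces $xz=P(t,y)$ indexed by an integer $N$. The classical triangular automorphisms of these hypersurfaces (see \cite{KZ99}) supply a second integer $k$, and the condition becomes a linear equation in $N$ and $k$ with coprime coefficients.

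Section 1 contains the recognition criteria. Section 2 treats del Pezzo fibrations, and Section 3 treats conic bundles.

\section{Affine $3$-spaces fibered over the projective line}

\begin{notation*}
We work over $\CC$ and use the terminology of \cite{KM98}. Total spaces of Mori fiber spaces are projective, $\QQ$-factorial and terminal, and the relative Picard rank is one. We fix a coordinate $t$ on $\PP^1=\A^1\cup\{\infty\}$ and put $K=\CC(t)$, $R=\CC[[t^{-1}]]$ and $\hat K=\CC((t^{-1}))$. For a variety $W$ over $\PP^1$, we write $W_c$ for the scheme-theoretic fiber over $c$, $W_\eta$ for the generic fiber and $W^\circ$ for the preimage of $\A^1$.
\end{notation*}

\subsection{A recognition criterion}

The coordinate ring of a normal affine variety is the intersection of the valuation rings of its prime divisors. This gives the following standard fact.

\begin{lem}\label{lem:codim}
A birational map between normal affine varieties is an isomorphism if it identifies the two sets of valuations defined by their prime divisors.
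\end{lem}

\begin{defn}
Let $W$ be a normal variety dominating $\PP^1$, with $W_\infty$ integral. The \emph{degree} $\deg f$ of a nonzero rational function $f$ is its order of pole along $W_\infty$. We call $f$ \emph{steady} if the restriction of $t^{-\deg f}f$ to $W_\infty$ is constant.
\end{defn}

The degree extends the usual one on $K$, and the steady functions form a multiplicative group containing $K^*$. We fix an extension of the valuation $-\deg$ to an algebraic closure of $\CC(W)$.

\begin{lem}\label{lem:recognition}
Let $W$ be a normal threefold, affine over $\PP^1$, with $W_\infty\cong\A^2$. Let $f\in\mathcal O(W^\circ)$ be steady of degree $1$, and assume that $\mathcal O(W^\circ)[f^{-1}]=\CC[t,y,f^{\pm1}]$ for some $y$. Then $U=W_\infty\cup(W^\circ\setminus\{f=0\})$ is an open subset of $W$ isomorphic to $\A^3$.
\end{lem}

\begin{proof}
The equations $f$ over $\A^1$ and $f/t$ over $\PP^1\setminus\{0\}$ define an effective Cartier divisor on $W$, which misses $W_\infty$ because $f$ is steady. Its complement $U$ is therefore open, and affine over $\PP^1$.

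The function $u=1/f$ is regular on $U$ and has divisor $W_\infty$. The function $tu$ is regular, with a constant value $c\neq0$ on $W_\infty$. Hence $v=(tu-c)/u$ is regular on $U$. The structure morphism $U\to\PP^1$ is the composition of $(u,v):U\to\A^2$ with the separated morphism
\[
\A^2\to\PP^1,\qquad (u,v)\mapsto[c+uv:u].
\]
So $U\to\A^2$ is an affine morphism, and $U$ is affine.

The morphism $u:U\to\A^1$ is a trivial $\A^2$-bundle over $\A^1\setminus\{0\}$, and its fiber over $0$ is $W_\infty\cong\A^2$. By \cite[Theorem 1]{Sat83} it is a Zariski locally trivial $\A^2$-bundle, and by \cite{BCW76} it is trivial.
\end{proof}

\subsection{Partial completions of the hypersurfaces $xz=P(t,y)$}

\begin{prop}\label{prop:daniel}
Let $W$ be a normal threefold, affine over $\PP^1$, with $W_\infty\cong\A^2$ and
\[
W^\circ=\Spec\CC[t,x,y,z]/(xz-P(t,y)).
\]
Write $P=P_r(t)\prod_{i=1}^r(y-y_i)$ over $\bar K$. Assume that $x$ is steady and that some integer $k\geq0$ satisfies
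\begin{equation}\label{eq:conditions}
\deg P_r+rk+(r-1)\deg x=1\qquad\text{and}\qquad k+\deg x>\max_i\deg(y-y_i).
\end{equation}
Then $W$ contains $\A^3$ as an open subset.
\end{prop}

\begin{proof}
The substitution $y\mapsto y+t^kx$, with $t$ and $x$ fixed, defines an automorphism of $\mathcal O(W^\circ)$. It sends $z$ to
\[
f=\frac{P(t,y+t^kx)}{x}=P_r\,t^{rk}x^{r-1}\prod_{i=1}^r\Bigl(1+\frac{y-y_i}{t^kx}\Bigr).
\]
Since $\mathcal O(W^\circ)[z^{-1}]=\CC[t,y,z^{\pm1}]$, we have $\mathcal O(W^\circ)[f^{-1}]=\CC[t,y+t^kx,f^{\pm1}]$. By the inequality in \eqref{eq:conditions}, the product over $i$ restricts to $1$ on $W_\infty$. So $f$ is steady, and it has degree $1$ by the equality in \eqref{eq:conditions}. Lemma \ref{lem:recognition} applies.
\end{proof}

\section{Completions into del Pezzo fibrations of degree at least $5$}

Let $\pi:X\to\PP^1$ be a Gorenstein del Pezzo fibration of degree $d\geq5$. We recall some known facts. The threefold $X$ is locally factorial \cite[Lemma 5.1]{Kaw88}. The surface $X_\eta$ has Picard rank one, so $d\neq7$. It has a $K$-point \cite[IV.6]{Kol96} and is therefore $K$-rational \cite{Man74}. In particular it satisfies weak approximation: formal sections at finitely many points of $\PP^1$ can be approximated to any order by a global section. The fibers of $\pi$ are irreducible because the relative Picard rank is one. They are reduced because $X$ is locally factorial and $\pi$ has a section. Finally, $-K_X$ is $\pi$-very ample \cite{Fuj90a,Rei94}. Lines and conics in fibers refer to this embedding.

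\subsection{Fibrations of degree $8$ and $9$}\label{sec:89}

If $d=9$ or $8$, then $X_\eta$ is a plane or a quadric, and its hyperplane class extends to a $\pi$-ample Cartier divisor $H$. By relative Kawamata--Viehweg vanishing, $H$ has respectively $3$ or $4$ independent sections on each fiber. The fibers thus have $\Delta$-genus zero, so they are planes or integral quadrics \cite[Chapter I]{Fuj90b}. Put $\mathcal E=\pi_*\mathcal O_X(H)$. If $d=9$, then $X=\PP(\mathcal E)$ contains $\A^3$. If $d=8$, then $X$ is a family of integral quadrics in $\PP(\mathcal E)$.

\begin{prop}\label{prop:8}
If $d=8$, then $X$ contains $\A^3$.
\end{prop}

\begin{proof}
By weak approximation, there are sections $\sigma$ which meet every fiber at a smooth point and pass through any given number of general points. So $n=H\cdot\sigma$ can be taken arbitrarily large. Let $\mathcal A\subset\mathcal E$ be the rank $3$ subbundle of linear forms vanishing on $\sigma$, and let $\mathcal T\subset\mathcal A$ be the line subbundle of equations of the tangent planes along $\sigma$. Both have degree $-n+O(1)$; for $\mathcal T$ this holds because it is the image of $\sigma^*\mathcal O_X(-H)$, up to a fixed twist, under the polarity of the quadric. Hence $\mathcal A\otimes\mathcal T^{-1}$ has degree $2n+O(1)$.

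Let $W\subset X$ be the complement of the family of tangent plane sections. Projection from $\sigma$ identifies $W$ with an affine-linear $\A^2$-bundle over $\PP^1$, whose sheaf of affine-linear functions is $\mathcal A\otimes\mathcal T^{-1}$. For large $n$, this sheaf has a nonconstant global section $x_0$. We can write $x_0=ax+b$, where $\mathcal O(W^\circ)=\CC[t,x,y]$ and $a,b\in\CC[t]$, $a\neq0$. After adding a polynomial in $t$ to $x$, we have $b=0$ or $\deg b<\deg a$. Since $\deg x_0\leq0$, it follows that $\deg x\leq0$. So $f=x+t$ is steady of degree $1$, and Lemma \ref{lem:recognition} applies.
\end{proof}

\subsection{The Sarkisov link centered at a section}\label{sec:link}

From now on $d\in\{5,6\}$, and we put
\[
(r,\epsilon)=(5,2)\ \text{ if }d=5,\qquad (r,\epsilon)=(3,1)\ \text{ if }d=6.
\]
On a del Pezzo surface of degree $d$, consider a rational point $p$ which lies on no line. There are $r$ conics through $p$, and their sum $G_p$ is a divisor of class $\epsilon$ times the anticanonical class. Blowing up $p$ and contracting these conics gives a plane if $d=5$ and a smooth quadric if $d=6$. The exceptional curve over $p$ becomes a smooth conic, and the contracted curves become $r$ distinct points on it. This conic has an equation $e$ of degree $\epsilon$.

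Let $\tau$ be a rational point of the conic other than these $r$ points; it is a tangent direction at $p$. Let $\ell$ be an equation of the tangent line to the conic at $\tau$ if $d=5$, and of the tangent plane to the quadric at $\tau$ if $d=6$. The proper transform $B_{p,\tau}$ of $\{\ell=0\}$ is an anticanonical divisor on the del Pezzo surface, and on that surface
\begin{equation}\label{eq:div}
\operatorname{div}(e/\ell^\epsilon)=G_p-\epsilon B_{p,\tau}.
\end{equation}

Now let $s$ be a section of $\pi$ which meets every fiber at a smooth point, and whose generic point lies on no line. Let $Y\to X$ be the blow-up of $s$, let $E$ be its exceptional divisor, and let $G\subset X$ be the closure of $G_{s(\eta)}$. Subscripts will indicate proper transforms. For smooth $X$ of degree $6$, the next lemma is in \cite[Proposition 2.1]{Fuk18}.

\begin{lem}\label{lem:link}
There are birational maps $Y\dashrightarrow Y^+\to Z$ over $\PP^1$ with the following properties:

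a) The first is the flop of the proper transforms of the lines meeting $s$, or an isomorphism if there are none.

b) The second contracts $G_{Y^+}$ onto an irreducible curve $C\subset E_Z$ of degree $r$ over $\PP^1$. On the generic fiber it is the contraction described above.

c) The morphism $Z\to\PP^1$ is a Gorenstein del Pezzo fibration, of degree $9$ if $d=5$ and of degree $8$ if $d=6$.
\end{lem}

\begin{proof}
The threefold $Y$ is Gorenstein, terminal and $\QQ$-factorial. It has relative Picard rank two and integral fibers. The divisor $-K_Y$ is relatively free, and on $Y_c$ it defines the projection of $X_c$ from $s(c)$. So the $K_Y$-trivial curves in fibers are the proper transforms of the lines meeting $s$. A general fiber has none, and each fiber has finitely many because $K_Y^2\cdot Y_c=d-1>0$. If there are any, they span an extremal ray, and we flop it \cite[Theorem 6.14]{KM98}. The result $Y^+$ is again Gorenstein, terminal and $\QQ$-factorial.

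One extremal ray of $Y^+$ over $\PP^1$ is $E_{Y^+}$-negative: it is spanned by the flopped curves, or by the fibers of $E$ if there was no flop. As $-K_{Y^+}$ is relatively nef and big, the other ray is $K_{Y^+}$-negative. It is $E_{Y^+}$-positive, since the conics through $s$ are. Its contraction is not small, because $Y^+$ is Gorenstein, and it contracts no vertical divisor, because the fibers are irreducible. So it restricts to the extremal contraction of $Y_\eta$ other than $Y_\eta\to X_\eta$, which is the contraction of the $r$ conics. By \cite[Theorem 4]{Cut88}, its target $Z$ is smooth along the image curve $C$, hence Gorenstein.
\end{proof}

By subsection \ref{sec:89}, each fiber $E_{Z,c}$ is a plane conic. We need to avoid double lines.

\begin{lem}\label{lem:reduced}
The conic $E_{Z,c}$ is reduced if $X_c$ is smooth. If $X_c$ is singular, it has a dense open subset, independent of $s$, such that $E_{Z,c}$ is reduced whenever $s(c)$ lies in this subset.
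\end{lem}

\begin{proof}
Suppose that $G|_{X_c}$ has multiplicity exactly $r$ at $s(c)$. Then the curve $E_c$ is not contained in $G_Y$. It is not a flopping curve either, so $Y\dashrightarrow Z$ is an isomorphism at its generic point. The conic $E_{Z,c}$ then has a component of multiplicity one, so it is reduced.

If $X_c$ is smooth, then $G|_{X_c}$ is the sum of the $r$ possibly reducible conics through $s(c)$. Its multiplicity is $r$ unless two lines pass through $s(c)$. In that case the two lines go to distinct points under the projection from $s(c)$, so $Y_c^+$ contains two distinct flopped curves. These lie in $E_{Y^+}$, which is negative on them. They are not contracted in $Z$, and their images are distinct because $Y^+\to Z$ is an isomorphism over $Z\setminus C$. So $E_{Z,c}$ is a pair of distinct lines.

Now let $X_c$ be singular. Let $R'$ be a finite extension of the completed local ring of $\PP^1$ at $c$, itself a discrete valuation ring, whose fraction field $K'$ splits $X_\eta$. The $r$ conic pencils are given by rational functions $u_1,\dots,u_r$ on $X_{K'}$. The generic point of $X_c$ defines a valuation of $K'(X_\eta)$ whose residue field has transcendence degree $2$ over $\CC$. Since $K'(X_\eta)$ has transcendence degree $1$ over $K'(u_i)$, some element of $K'(u_i)$ has nonconstant residue. Enlarge $K'$ so that this element is a product of powers of linear polynomials in $u_i$. One of these, suitably scaled, has nonconstant residue. So we may assume that each $u_i$ restricts to a nonconstant rational function on $X_c$.

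On a dense open subset of the smooth locus of $X_c$, all the $u_i$ are regular and their restrictions have nonzero differentials. If $s(c)$ lies there, then the pull-back of $G$ to $X_{R'}$ has the local equation $\prod_i(u_i-u_i(s))$. Hence $G|_{X_c}$ has multiplicity $r$ at $s(c)$.
\end{proof}

\subsection{Hypersurfaces $xz=P(t,y)$ in $X$}\label{sec:charts}

Assume that $E_{Z,c}$ is reduced for all $c\in\A^1$. Trivialize the projective bundle containing $Z$ over $\A^1$, and let $e$ be a primitive equation of $E_Z^\circ$, of degree $\epsilon$, with coefficients in $\CC[t]$. Let $\langle\ ,\ \rangle$ be the polar form of $e$ if $d=5$, and of a primitive equation of $Z^\circ$ if $d=6$.

Let $\sigma$ be a section of $E_Z$ which meets $E_{Z,c}$ at a smooth point for every $c\in\A^1$. Represent it by a primitive vector $v_\sigma$, and put $\ell=\langle v_\sigma,\cdot\rangle$. By the smoothness assumption, the module of linear forms vanishing on $v_\sigma$ has a basis $(\ell,m)$ if $d=5$, and a basis $(\ell,m,e)$ if $d=6$. Put
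\[
x=e/\ell^\epsilon,\qquad y=m/\ell .
\]
Choose a linear form $n$ with $n(v_\sigma)=1$. The quadratic form is then a nonzero constant times $\ell n$, plus a form in the basis just chosen. In both cases this gives
\[
V:=Z^\circ\setminus\{\ell=0\}=\Spec\CC[t,x,y],\qquad E_Z\cap V=\{x=0\}.
\]
Thus $C\cap V=\{x=P(t,y)=0\}$ for an irreducible polynomial $P$ of degree $r$ in $y$.

Let $B\subset X$ be the closure of $B_{s(\eta),\sigma(\eta)}$, and put $W=X\setminus B$. The divisor $B$ is $\pi$-ample, so $W$ is affine over $\PP^1$.

\begin{lem}\label{lem:chart}
We have $W^\circ=\Spec\CC[t,x,y,z]/(xz-P(t,y))$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:link}, the prime divisors of $W^\circ$ are those of $V\setminus\{x=0\}$ together with $G$. The valuation of $G$ is that of the blow-up of $V$ at the generic point of $C$. The hypersurface $xz=P$ has isolated singularities, so it is normal. Its open subset $\{x\neq0\}$ is $V\setminus\{x=0\}$. Its divisor $\{x=0\}$ is prime, and it is the exceptional divisor in a chart of the blow-up of the ideal $(x,P)$. We conclude by Lemma \ref{lem:codim}.
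\end{proof}

The next theorem reduces the existence of $\A^3$ to a condition on the formal neighborhood of one fiber. Degrees and steadiness are defined on $X_{\hat K}$ by means of the closed fiber $X_\infty$ of $X_R$.

\begin{defn}\label{def:good}
A \emph{good pair} for $X$ consists of a $\hat K$-point $p$ of $X_\eta$ and a direction $\tau$, as in subsection \ref{sec:link}, such that:

a) $p$ specializes to a smooth point of $X_\infty$,

b) a rational function with divisor $G_p-\epsilon B_{p,\tau}$ is steady,

c) the complement in $X_\infty$ of the closure of $B_{p,\tau}$ is isomorphic to $\A^2$.
\end{defn}

\begin{thm}\label{thm:good}
A Gorenstein del Pezzo fibration of degree $5$ or $6$ which has a good pair contains $\A^3$.
\end{thm}

\begin{proof}
\emph{Step 1: choice of $s$.} The divisors $G_p$ and $B_{p,\tau}$ depend algebraically on $(p,\tau)$. Conditions a), b) and c) depend only on the specializations of $p$ and of these divisors to $X_\infty$. So being a good pair is an open condition for the $t^{-1}$-adic topology. By weak approximation, choose a section $s$ which is close to $p$ at $\infty$, and which meets each singular fiber over $\A^1$ at a smooth point in the open subset given by Lemma \ref{lem:reduced}. Then all the conics $E_{Z,c}$ with $c\in\A^1$ are reduced, and the directions forming a good pair with $s(\eta)$ make up a nonempty open subset of $E_Z(\hat K)$. The section $s$ is now fixed.

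\emph{Step 2: a sequence of sections of $E_Z$.} Parametrize the conic $E_{Z,\eta}$ by a vector $v(\xi)$ of quadratic forms over $K$ in $\xi=(\xi_0,\xi_1)$. Writing $[\ ,\ ]$ for the determinant, we have $\langle v(\xi),v(\xi')\rangle=\kappa[\xi,\xi']^2$ with $\kappa\in K^*$. Let $F(\xi)$ be a form of degree $r$ defining $C_\eta$. Choose a finite set $\Sigma\subset\A^1$ outside which $E_{Z,c}$ is smooth, $v$ specializes to a parametrization of it, and $F$ specializes to a nonzero form.

For each $c\in\Sigma$, Hensel's lemma gives a formal section of $E_Z$ through a smooth point of $E_{Z,c}$. Let $\sigma_c\in\CC[[t-c]]^2$ be a primitive parameter for it. Let $\sigma_\infty\in R^2$ be a parameter for a direction forming a good pair with $s(\eta)$; then $F(\sigma_\infty)\neq0$. Fix a large integer $\nu$. For all large $N$, there is a pair $\sigma\in\CC[t]^2$ of coprime polynomials of degree at most $N$ such that
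\[
\sigma\equiv\sigma_c \bmod (t-c)^\nu\quad(c\in\Sigma),\qquad t^{-N}\sigma\equiv\sigma_\infty \bmod t^{-\nu}.
\]
Indeed, the congruences can be solved by interpolation, and a general solution has no common zero. We write $\sigma$ also for the corresponding section of $E_Z$. It satisfies the assumption of subsection \ref{sec:charts}, and it forms a good pair with $s(\eta)$. We obtain $W$, $x$, $y$ and $P$, with $W_\infty\cong\A^2$. By \eqref{eq:div}, $x$ is steady.

\emph{Step 3: degrees.} We claim that for a suitable choice of $m$,
\begin{equation}\label{eq:degrees}
\deg x=-2\epsilon N+c_1,\qquad \deg P_r=rN+c_2,\qquad \deg(y-y_i)\leq-2N+c_3,
\end{equation}
with integers $c_1,c_2,c_3$ independent of $N$.

Choose $\gamma\in\CC[t]^2$ with $[\sigma,\gamma]=1$. Then $\xi=\gamma+w\sigma$ defines a coordinate $w$ on the affine line $E_{Z,\eta}\setminus\{\sigma\}$, on which $y$ is also a coordinate. Define $\rho,\lambda,\mu\in K^*$ by
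\[
v_\sigma=\rho\,v(\sigma),\qquad y|_{E_Z}-\lambda w\in K,\qquad P|_{E_Z}=\mu F(\gamma+w\sigma).
\]
These three functions have no zero or pole on $\A^1\setminus\Sigma$. Their orders at $c\in\Sigma$ can be computed over $\CC[[t-c]]$, and do not depend on the choices of $v_\sigma$, $m$, $\gamma$ and the primitive equation $P$. Over that ring, these choices can be made continuously for $\sigma$ near $\sigma_c$, so the three orders are constant near $\sigma_c$. As $\nu$ is large, the degrees of $\rho$, $\lambda$ and $\mu$ are therefore independent of $N$.

By the congruence at $\infty$, any fixed rational expression which is homogeneous of degree $j$ in $\sigma$, and is defined and nonzero at $\sigma_\infty$, has degree $jN$ plus a constant. We use this for finitely many expressions, so one value of $\nu$ serves for all. The first two formulas of \eqref{eq:degrees} now follow from
\[
x=\rho^{-\epsilon}\frac{e}{\langle v(\sigma),\cdot\rangle^{\epsilon}},\qquad P_r=\mu\lambda^{-r}F(\sigma).
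\]

For the third, fix $\delta\in K^2$ with $[\delta,\sigma_\infty]\neq0$. Choose a linear form $m_\sigma$, depending $K$-linearly on $\sigma$, with $m_\sigma(v(\xi))=\kappa[\sigma,\xi][\delta,\xi]$. Put
\[
y'=\frac{m_\sigma}{[\delta,\sigma]\,\langle v(\sigma),\cdot\rangle},\qquad\text{so that}\qquad
y'|_{E_Z}=\frac{[\delta,\xi]}{[\delta,\sigma][\sigma,\xi]}=w+\frac{[\delta,\gamma]}{[\delta,\sigma]}.
\]
The function $y'$ and its values $y_i'$ at the $r$ geometric points of $C_\eta$ are homogeneous of degree $-2$ in $\sigma$. They are defined at $\sigma_\infty$ because $F(\sigma_\infty)\neq0$. So they all have degree at most $-2N+O(1)$. Since $m_\sigma$ vanishes on $v_\sigma$, we have $y=\lambda y'+b_0+b_1x$ with $b_0,b_1\in K$, and $b_1=0$ if $d=5$. If $d=6$, we add to $m$ a polynomial multiple of $e$ to make $b_1=0$ or $\deg b_1<0$; this does not change $P$. Then $y-y_i=\lambda(y'-y_i')+b_1x$ has degree at most $-2N+O(1)$, as claimed.

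\emph{Step 4: conclusion.} By \eqref{eq:degrees}, the equality in \eqref{eq:conditions} reads
\[
5k-11N=c_4\quad\text{if }d=5,\qquad\qquad 3k-N=c_4\quad\text{if }d=6,
\]
where the integer $c_4$ is independent of $N$. In both cases there are solutions with $k\geq0$ and $N$ arbitrarily large. For these, $k+\deg x$ equals $-\frac95N+O(1)$ if $d=5$, and $-\frac53N+O(1)$ if $d=6$. Both exceed $-2N+c_3$ for large $N$. By Lemma \ref{lem:chart} and Proposition \ref{prop:daniel}, $W$ contains $\A^3$.
\end{proof}

\subsection{Fibrations of degree $6$ and proof of Theorem A}

Choose the coordinate $t$ so that $X_\infty$ is smooth. The smooth del Pezzo surface $S_d$ of degree $d\in\{5,6\}$ is infinitesimally rigid, so $X_R\cong S_d\times\Spec R$.

\begin{prop}\label{prop:6}
If $d=6$ and $X_\infty$ is smooth, then $X$ has a good pair.
\end{prop}

\begin{proof}
View $S_6$ as the toric surface with torus $u_1u_2u_3=1$. Its conic pencils are given by the $u_i$, and its anticanonical sections are spanned by $1$ and the $u_i^{\pm1}$. Take the point $p=(t^{-2},t^2,1)$ of the torus. It lies on no line, and condition a) is automatic. Put $v_i=u_i/u_i(p)$, and choose plane coordinates $Y_i$ with $(v_1,v_2,v_3)=(Y_2/Y_3,Y_3/Y_1,Y_1/Y_2)$. The divisor $G_p$ is defined by the anticanonical section
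\[
g=\prod_i(v_i-1)=\sum_i(v_i-v_i^{-1})=t^2(u_1-u_2^{-1})+O(1).
\]
The two rulings of the quadric correspond to the curves $\sum\alpha_iY_i=0$ and $\sum\alpha_i/Y_i=0$, where $\sum\alpha_i=0$. For a given $\alpha$, these two curves have the same tangent direction $\tau$ at $p$, and $\tau$ is tangent to none of the three conics if $\alpha_1\alpha_2\alpha_3\neq0$. Their sum is then $B_{p,\tau}$. For $\alpha=(t,-t-1,1)$, it is defined by
\[
b=\Bigl(\sum_i\alpha_iY_i\Bigr)\Bigl(\sum_i\alpha_i/Y_i\Bigr)
=\sum_i\alpha_i^2+\sum_i\frac{\alpha_1\alpha_2\alpha_3}{\alpha_i}(v_i+v_i^{-1})
=-t^3(u_1-u_2^{-1})+O(t^2).
\]
So $g/b$ is steady, which is condition b).

The coordinate ring of the surface in condition c) is generated by the quotients of $u_1$, $u_2^{-1}$, $u_3^{-1}$, $1$, $u_3$, $u_1^{-1}$, $u_2$ by $u_1-u_2^{-1}=u_1(1-u_3)$. Put $A=1/(1-u_3)$ and $D=1/((A-1)u_1)$. The quotients are, in order,
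\[
A,\quad A-1,\quad A^2D,\quad A(A-1)D,\quad (A-1)^2D,\quad A(A-1)^2D^2,\quad A^2(A-1)D^2.
\]
Since $D=A^2D-2A(A-1)D+(A-1)^2D$, they generate $\CC[A,D]$. This proves c).
\end{proof}

Theorem A follows from subsection \ref{sec:89} for $d=8,9$, and from Proposition \ref{prop:6} and Theorem \ref{thm:good} for $d=6$.

\begin{rem}\label{rem:index}
Let $\mu_3$ act on $\PP^2\times\PP^1$ with weights $(0,1,2)$ and $(0,1)$. The quotient has six terminal points of index $3$, and it is a del Pezzo fibration of degree $9$ over $\PP^1/\mu_3$. Its smooth locus is not simply connected, so it does not contain $\A^3$. Thus Theorem A fails without the Gorenstein condition, and a change of model is needed in Theorem B.
\end{rem}

\subsection{Fibrations of degree $5$}

Here we obtain a good pair by replacing one smooth fiber with a toric surface.

\begin{prop}\label{prop:5}
If $d=5$ and $X_\infty$ is smooth, there is a Gorenstein del Pezzo fibration $X'\to\PP^1$ which is isomorphic to $X$ over $\A^1$ and has a good pair.
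\end{prop}

\begin{proof}
Let $u,v$ be affine coordinates on $\PP^2$. View $S_5$ as the blow-up of $(1,0)$, $(0,1)$ and the points at infinity of the two axes. Let $o\in S_5$ be the origin. The following cubics form a basis of the anticanonical sections of $X_{\hat K}=S_5\times\Spec\hat K$:
\[
1-u-v,\quad t(u-u^2),\quad t(v-v^2),\quad t^2uv,\quad t^3u^2v,\quad t^3uv^2.
\]
The $R$-lattice they span is the completion of a unique $\mathcal O_{\PP^1,\infty}$-lattice in $H^0(X_\eta,-K_{X_\eta})$. This lattice extends $\pi_*\mathcal O_X(-K_X)|_{\A^1}$ to a vector bundle $\mathcal E'$ on $\PP^1$. Let $X'$ be the closure of $X^\circ$ in $\PP(\mathcal E')$.

With $U=tu$ and $V=tv$, the six sections specialize at $t=\infty$ to
\[
1,\quad U,\quad V,\quad UV,\quad U^2V,\quad UV^2.
\]
These are the lattice points of a reflexive pentagon. The corresponding toric surface is anticanonically embedded of degree $5$, and its singularities are two points of type $A_1$. It is contained in $X'_\infty$ and has the same Hilbert polynomial, so it equals $X'_\infty$. Hence $X'$ has at worst isolated compound Du Val points along $X'_\infty$, and $X'$ is Gorenstein and terminal. Its fibers are integral and $\operatorname{Pic}(X_\eta)=\mathbb ZK_{X_\eta}$. So $\operatorname{Cl}(X')$ is generated by $K_{X'}$ and a fiber, and $-K_{X'}$ agrees with the tautological class up to fibers. Thus $X'\to\PP^1$ is a Gorenstein del Pezzo fibration.

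Take a general complex point $p\in S_5$ and a general complex direction $\tau$ at $p$. The point $p$ specializes to $[0:0:0:0:u(p):v(p)]$. This is not a torus fixed point, so it is a smooth point of $X'_\infty$. The divisor $G_p$ misses $o$. So does $B_{p,\tau}$, since a general tangent line to a smooth conic misses a given point. A function on $S_5$ with divisor $G_p-2B_{p,\tau}$ is therefore a unit at $o$, and the substitution $(u,v)=(U/t,V/t)$ shows that it is steady. Likewise, the equation of $B_{p,\tau}$ specializes to a nonzero multiple of the monomial $1$, whose nonvanishing locus in $X'_\infty$ is $\Spec\CC[U,V]$. So $(p,\tau)$ is a good pair.
\end{proof}

\begin{proof}[Proof of Theorem B for del Pezzo fibrations]
Rationality is clearly necessary. If $X$ is rational, the base is $\PP^1$. By Corti's theorem \cite{Cor96}, a del Pezzo surface of degree at least $3$ over $K$ has a projective model over $\PP^1$ with Gorenstein terminal singularities, integral fibers and relatively ample anticanonical divisor. Since $X_\eta$ has Picard rank one, the class group of such a model of $X_\eta$ is generated over $\QQ$ by the canonical class and a fiber. So the model is a Gorenstein del Pezzo fibration. If $d\geq6$, apply Theorem A. If $d=5$, apply Proposition \ref{prop:5} and Theorem \ref{thm:good}.
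\end{proof}

\begin{question}
Does every smooth del Pezzo fibration of degree $5$ over $\PP^1$ contain $\A^3$?
\end{question}

\section{Completions into conic bundles}

A Mori conic bundle $\pi:X\to S$ is \emph{standard} if $X$ and $S$ are smooth. Its discriminant $\Delta$ is then a nodal curve, possibly empty. We use two results of Sarkisov \cite{Sar82}, see also \cite{Pro18}. First, every Mori conic bundle is square birational to a standard one. Second, if $S'\to S$ is the blow-up of a point $o$, there is a standard conic bundle over $S'$ which agrees with $X$ over $S\setminus\{o\}$. It is the pull-back of $X$ if $o\notin\Delta$, and its discriminant is the proper transform of $\Delta$ if $o$ is a smooth point of $\Delta$.

By \cite[Theorem A]{CKPZ26}, a rational standard conic bundle satisfies $|2K_S+\Delta|=\emptyset$. This proves Shokurov's rationality criterion. We use that criterion in the equivalent form due to Iskovskikh \cite{Isk87,Isk92}; see \cite{Pro18} for an account.

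\begin{thm}[{\cite{CKPZ26,Isk87,Isk92,Pro18}}]\label{thm:list}
A conic bundle with rational total space is square birational to a standard conic bundle $\pi:X\to S$ of one of the following two kinds:

a) There is a morphism $\psi:S\to\PP^1$ whose general fiber is a smooth rational curve having intersection number at most $3$ with $\Delta$.

b) We have $S=\PP^2$, and $X$ is the blow-up of $\PP^3$ along a smooth irreducible curve of degree $7$ and genus $5$.
\end{thm}

Theorem B for conic bundles therefore follows from Propositions \ref{prop:trigonal} and \ref{prop:quintic} below.

\subsection{Conic bundles over ruled surfaces}

\begin{prop}\label{prop:trigonal}
A standard conic bundle of kind a) is square birational to a standard conic bundle containing $\A^3$.
\end{prop}

\begin{proof}
\emph{Step 1: the generic fiber $X_\eta$ of $\psi\circ\pi$ contains $\A^2_K$.} This surface is a relatively minimal conic bundle over $\PP^1_K$ with at most three singular geometric fibers, and it has a $K$-point \cite[IV.6]{Kol96}. By \cite{Isk79}, it is a Hirzebruch surface, the blow-up of a smooth quadric in two geometric points, or the blow-up of $\PP^2_K$ in four geometric points. The first case is clear. In the other two, removing a general tangent plane section or a general line leaves a copy of $\A^2_K$ containing the center. In general linear coordinates, the center has an ideal of the form $(p(y),z-h(y))$. The blow-up then contains the affine plane with coordinates $y$ and $(z-h)/p$.

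So $X$ contains $T\times\A^2$ for a dense open subset $T\subset\A^1$. Let $y,z$ now denote coordinates on $\A^2$, chosen so that the section $\sigma=\overline{\{y=z=0\}}$ is not contained in $\pi^{-1}(\Delta)$. We modify $X$ over each of the finitely many points $c\in\A^1\setminus T$. Put $\theta=t-c$.

\emph{Step 2: modifications over $c$.} Blow up $S$ repeatedly at the point $\pi(\sigma(c))$, passing each time to a standard model. Eventually this point lies neither on the proper transform of the original discriminant nor on any exceptional curve but the last, which is transversal to $\pi(\sigma)$. After one more blow-up, it lies outside the discriminant.

We can now choose local coordinates $(\theta,s)$ on $S$ and $(\theta,s,w)$ on $X$ at $\sigma(c)$, with $\sigma=\{s=w=0\}$. Blow up $\pi(\sigma(c))$, with exceptional curve $\Gamma$, and pull $X$ back. The conic bundle is smooth over a neighborhood of $\Gamma$. Perform the elementary transformation centered at the curve $\Gamma\times\{\sigma(c)\}$. The result is a standard conic bundle. It has a chart with coordinates $(\theta,s/\theta,w/\theta)$ whose fiber over $c$ is an affine plane. The new point $\sigma(c)$ is the origin of this plane and again lies over the complement of the discriminant, so we can iterate. After $k$ steps we have a standard conic bundle $X^{(k)}$, unchanged away from $c$, whose fiber over $c$ contains an open subset $\Pi_c\cong\A^2$ with coordinates $s/\theta^k$ and $w/\theta^k$.

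\emph{Step 3: the affine space.} Let $\varphi$ be a local equation, at the point $\sigma(c)$ before these $k$ steps, of the closure of $X_\eta\setminus\A^2_K$. It vanishes to some finite order $j$ on $\sigma$. For $k>j$, the function $\varphi/\theta^j$ is a unit along $\Pi_c$, so the closure misses $\Pi_c$. After doing this for every $c$, the set
\[
U=(T\times\A^2)\cup\bigcup_c\Pi_c
\]
is open in the resulting standard conic bundle.

Let $(y',z')$ be obtained from $(y,z)$ by the element of $\mathrm{GL}_2(K)$ for which $y'-s$ and $z'-w$ vanish to order two at $\sigma(\eta)$. For some $n$ independent of $k$, the functions $(\theta\varphi)^n(y'-s)$ and $(\theta\varphi)^n(z'-w)$ lie in the ideal $(s,w)^2$ of the local ring at $\sigma(c)$. If $k>n(j+1)$, then $y'/\theta^k$ and $z'/\theta^k$ are thus regular along $\Pi_c$ and restrict to its coordinates. Over a small neighborhood $T'$ of $c$, they define a bijective birational morphism from $U|_{T'}$ to $T'\times\A^2$. This is an isomorphism by Zariski's Main Theorem. The transition maps are linear, so $U$ is a vector bundle of rank two over $\A^1$. Hence $U\cong\A^3$.
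\end{proof}

\subsection{Conic bundles with quintic discriminant}

In the remaining case no change of model is needed. We apply Proposition \ref{prop:daniel} to a pencil of planes.

\begin{prop}\label{prop:quintic}
The blow-up $X$ of $\PP^3$ along a smooth irreducible curve $C$ of degree $7$ and genus $5$ contains $\A^3$.
\end{prop}

\begin{proof}
\emph{Step 1: a nodal projection.} Take general affine coordinates $(t,y_0,z_0)$ on $\PP^3$. The base line $l$ of the pencil $t$ misses $C$, and $V=\PP^3\setminus l$ is an $\A^2$-bundle over $\PP^1$. Degrees with respect to $V_\infty$ are the usual degrees. Put $y_1=y_0+tz_0$. The lines $y_1=\mathrm{const}$ in $V_c$ meet $l$ in one point, and as $c$ varies these points form the graph of a general isomorphism $\PP^1\to l$.

Consider the pairs $(c,q)\in\PP^1\times l$ for which the projection from $q$ does not embed the scheme $C_c$. They form a curve without vertical components, since every $C_c$ is curvilinear. By the trisecant lemma and the generality of $l$, for general $c$ the scheme $C_c$ consists of seven points whose $21$ chords meet $l$ in distinct points. The general graph meets this curve transversally, only over such values of $c$, and not over $\infty$. Also, $C_\infty$ is reduced.

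It follows that $(t,y_1)$ maps $C^\circ$ birationally onto a curve $p(t,y_1)=0$, where $p$ is monic of degree $7$ in $y_1$. Its singularities are nodes $(t_i,\beta_i)$ with distinct $t_i$, whose branches are unramified over the $t$-line. The roots $\theta_1,\dots,\theta_7$ of $p$ have degree at most $2$, and their differences have degree exactly $2$. The closure of this curve in the Hirzebruch surface $\mathbb F_2$ misses the negative section, so it has arithmetic genus $36$. It is smooth over $\infty$, so there are $31$ nodes.

Put $a=\prod_{i=1}^{31}(t-t_i)$. The conductor of a node is its maximal ideal, so $az_0=b(t,y_1)$ on $C^\circ$ for a polynomial $b$ of degree at most $6$ in $y_1$. Lagrange interpolation at the $\theta_j$ gives $\deg b\leq32$. The polynomial $b(t_i,y_1)$ vanishes at the six distinct roots of $p(t_i,y_1)$, so
\[
b(t_i,y_1)=\lambda_i\,p(t_i,y_1)/(y_1-\beta_i),\qquad\lambda_i\in\CC.
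\]
Here $\lambda_i\neq0$. Otherwise $z_0$ would be regular on the plane curve at the node, whereas it separates the two points above the node.

\emph{Step 2: the threefold $W$.} Put
\[
g=az_0-b+t^{11}ap,\qquad x=p/g.
\]
Then $\deg p=14$ and $\deg g=56$, and $x$ is steady of degree $-42$. The polynomial $g$ defines a section of $\mathcal I_C(56)$ on $V$. Let $W\subset X$ be the corresponding chart of the blow-up of $V$, that is, the open subset where this section generates the pull-back of $\mathcal I_C(56)$ as an invertible sheaf. It is affine over $V$, hence over $\PP^1$. On $V_\infty$, the section cuts out seven parallel lines, each containing one point of $C_\infty$. Blowing up these points and removing the proper transforms of the lines gives $W_\infty\cong\A^2$.

Choose $h,e\in\CC[t]$ of degree at most $30$ with $h(t_i)=\beta_i$ and $e(t_i)=-\lambda_i$. Put
\[
y=\frac{y_1-h-ex}{a},\qquad P(t,y)=\frac{p(t,h+ay)}{a^2},\qquad z=\frac{P(t,y)}{x}.
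\]
By the description of the nodes, $P$ is a polynomial and each $P(t_i,y)$ has degree $2$. So $P$ is irreducible, the hypersurface $D=\{xz=P\}\subset\A^4$ is normal, and its fibers $D_{t_i}$ are integral.

We claim that the birational map $W^\circ\dashrightarrow D$ is an isomorphism. Over $\{a\neq0\}$, the functions $(y_1,g)$ are fiber coordinates on $V$, and $C$ has the ideal $(g,p)$. There $W$ is the hypersurface $xg=p(t,y_1)$. The map to $D$ is the automorphism $y_1\mapsto y_1-ex$ followed by an affine change of coordinates, so it is an isomorphism there.

Over $t_i$, the fiber $W_{t_i}$ is open in the blow-up of the plane $V_{t_i}$ at seven points, so it is integral. On it, $x$ restricts to $-(y_1-\beta_i)/\lambda_i$. Hence $x$ is a unit at its generic point, and $y$ and $z$ are regular there. In the coordinates $(t,y_1,z_0)$ we have $\partial y/\partial z_0=ep/g^2$, which is not identically zero for $t=t_i$. So the restrictions of $x$ and $y$ are algebraically independent, and $W_{t_i}$ dominates $D_{t_i}$. The two prime divisors thus define the same valuation, and the claim follows from Lemma \ref{lem:codim}.

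\emph{Step 3: degrees.} The polynomial $P$ has degree $r=7$ in $y$, and its leading coefficient $a^5$ has degree $155$. The differences between $y$ and the roots of $P$ are the functions $(y_1-\theta_j-ex)/a$, which have degree at most $-29$. For $k=14$,
\[
155+7k+6\deg x=1\qquad\text{and}\qquad k+\deg x=-28>-29 .
\]
By Proposition \ref{prop:daniel}, $W$ contains $\A^3$. This also completes the proof of Theorem B.
\end{proof}

\end{document}
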